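\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{construction}[equation]{Construction}
\newtheorem{example}[equation]{Example}
\newtheorem{remark}[equation]{Remark}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sb}{\overline{S}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{A Short Proof of the Quantitative Perron--Frobenius Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit Mehta's theorem that the edge expansion $\phi$ and the spectral gap
$\Delta$ of any $n\times n$ nonnegative matrix satisfy
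$\Delta/(15n)\le\phi\le\sqrt{2\Delta}$. There are two results.

1. We give a short, self-contained proof, with a better constant:
\[
\frac{\Delta(R)}{2(n-1)}\le\phi(R)\le\sqrt{2\cdot\Delta(R)}.
\]
The difficult half, the lower bound, comes from inverting the Laplacian and
noting that each column of the inverse is largest on the diagonal. It uses no
matrix powers, Schur decomposition or hitting times.

2. We construct, for every $n\ge2$, a doubly stochastic matrix with
$\phi\le2\Delta/n$. The lower bound therefore has the right order in $n$, a fact
that Mehta had derived from a conjecture.
\end{abstract}

\section{Introduction}

\begin{quote}
Nature does nothing in vain, and more is in vain when less will serve.
\begin{flushright}
$\sim$ Isaac Newton, \emph{Principia}
\end{flushright}
\end{quote}

\subsection{The Perron--Frobenius theorem and the Cheeger--Buser inequalities}

An irreducible nonnegative matrix $R$ has a positive eigenvalue $r$, and the rest
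of its spectrum lies strictly to the left of $r$. Both the hypothesis and the
conclusion of this statement can be measured. The \emph{edge expansion} $\phi(R)$
records how easily the associated Markov chain escapes from its worst set, and the
\emph{spectral gap} $\Delta(R)=1-\re\lambda_2/r$ records how far to the left the
other eigenvalues are. For reversible matrices the two are tied together by the
Cheeger--Buser inequalities \cite{Che70,Bus82,AM85,LS88,SJ89},
\[
\tfrac12\,\Delta(R)\le\phi(R)\le\sqrt{2\cdot\Delta(R)}.
\]
The upper bound survives without reversibility, by an argument of Fiedler
\cite{Fie95}. The lower bound does not, because a test vector no longer forces a
nearby eigenvalue.

\subsection{The quantitative Perron--Frobenius theorem}

Mehta and Schulman \cite{MS20} proved $\phi\ge\Delta/(35n)$ for doubly stochastic
matrices, along with a bound for general matrices that depends on the Perron
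eigenvectors. In his thesis, Mehta \cite{Meh22} removed that dependence and obtained
\begin{equation}\label{eq:mehta}
\frac1{15}\cdot\frac{\Delta(R)}{n}\le\phi(R)\le\sqrt{2\cdot\Delta(R)}
\end{equation}
for all nonnegative $R$. His proof of the lower bound is a chain of seven lemmas.
It shows that $\phi(R^k)\le k\,\phi(R)$, puts the matrix in Schur form, bounds the
powers of a triangular matrix entry by entry, tunes the exponent, and passes to
$\exp(R-I)$ to replace moduli of eigenvalues by real parts. This suggests a question.

\begin{center}
\textbf{Question 1.} Can \eqref{eq:mehta} be proved without estimating the powers of a matrix?
\end{center}

It can, and the constant improves on the way.

\begin{theorem}\label{thm:main}
For every $n\ge2$ and every $n\times n$ nonnegative matrix $R$,
\[
\frac{\Delta(R)}{2(n-1)}\le\phi(R)\le\sqrt{2\cdot\Delta(R)}.
\]
In particular, \eqref{eq:mehta} holds.
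\end{theorem}

The idea is to use a trace where the original proof uses a norm. Rescale $R$ to a
stochastic matrix $P$, and let $Z$ invert $I-P$ away from the constant vectors. A
cut of expansion $\phi$ forces $\Tr Z\ge1/(2\phi)$. On the other hand, $\Tr Z$ is a
sum of $n-1$ numbers of modulus at most $1/\Delta$, however far $P$ is from being
diagonalizable. The factor $n-1$ simply counts these terms.

The ingredients have a history. The matrix $Z$ is the group inverse of $I-P$
\cite{Mey75}, a variant of the fundamental matrix of Kemeny and Snell \cite{KS60}.
Its trace is Kemeny's constant $K$, the mean time to hit a state drawn from the
stationary distribution (some authors add $1$). The position of its column maxima
is classical, and our Lemma~\ref{lem:osc} is a form of an inequality of Seneta
\cite{Sen93} from the perturbation theory of Markov chains. The closest work is that
of John, Diaz-Garcia, Marden and Bullo \cite[Corollary~5]{JDMB26}, who use mean
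first-passage times to prove $\phi\ge1/(2K)$ for irreducible chains; see \cite{ACE26}
for related bounds on undirected graphs. Their inequality and the classical identity
expressing $K$ through eigenvalues together imply a lower bound of order $\Delta/n$,
although we have not seen this consequence recorded. What we add is the connection
to \eqref{eq:mehta}, and a direct argument that needs neither the first-passage
estimate nor the identity.

For the upper bound we run the usual level-set argument \cite{LS88,SJ89}, using
Fiedler's observation that it applies to complex eigenvectors. We claim no novelty
there, and include it so that the Perron--Frobenius theorem is the only result we quote.

\subsection{Constructions of nonreversible matrices}

Let $\Gamma(n)$ be the infimum of $\phi(A)/\Delta(A)$ over irreducible $n\times n$
doubly stochastic matrices $A$. The construction of \cite{MS20,Meh22} gives
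$\Gamma(n)\le1/\sqrt n$. Mehta's Chet matrices would give $\Gamma(n)\le2/n$, but
their nonnegativity is left as a conjecture in \cite{Meh22}.

\begin{center}
\textbf{Question 2.} Is $\Gamma(n)$ of order $1/n$?
\end{center}

A different family, which comes from card shuffling, shows that it is.

\begin{theorem}\label{thm:tight}
For every $n\ge2$ there is an irreducible $n\times n$ doubly stochastic matrix $A_n$
with $\phi(A_n)\le2\Delta(A_n)/n$.
\end{theorem}

Section~\ref{sec:prelim} contains the definitions and Section~\ref{sec:proof} proves
Theorem~\ref{thm:main}. Section~\ref{sec:constr}, which that proof does not use,
proves Theorem~\ref{thm:tight}.

\section{Preliminaries -- Spectral Gap and Edge Expansion}\label{sec:prelim}

Throughout, $n\ge2$. We write $\one$ for the all-ones vector, $\one_S$ for the
indicator vector of $S\subseteq[n]$, and $\Sb$ for the complement of $S$. A
nonnegative matrix is \emph{irreducible} if its positive entries form a strongly
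connected digraph. Eigenvalues are listed with algebraic multiplicity.

\begin{theorem}[Perron--Frobenius; see {\cite[Chapter~8]{HJ13}}]
An irreducible nonnegative matrix has an algebraically simple eigenvalue $r>0$ with
positive left and right eigenvectors $u$ and $v$. Every other eigenvalue $\lambda$
has $|\lambda|\le r$, and hence $\re\lambda<r$.
\end{theorem}

We normalize so that $\sum_iu_iv_i=1$, and call the eigenvalues other than $r$
\emph{nontrivial}. The following definitions are those of \cite{Meh22}.

\begin{definition}[Spectral gap and edge expansion of irreducible matrices]
List the nontrivial eigenvalues of $R$ so that $\re\lambda_2\ge\dots\ge\re\lambda_n$. Then
\[
\Delta(R)=1-\frac{\re\lambda_2}{r},\qquad
\phi(R)=\min_S\frac{\sum_{i\in S,\,j\in\Sb}u_iR_{ij}v_j}{\sum_{i\in S,\,j\in[n]}u_iR_{ij}v_j},
\]
where the minimum is over nonempty $S$ with $\sum_{i\in S}u_iv_i\le\frac12$.
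\end{definition}

\begin{definition}[Extension to reducible matrices]\label{def:red}
Let $R_\epsilon$ be the set of irreducible nonnegative matrices within Frobenius
distance $\epsilon$ of $R$. Then
\[
\Delta(R)=\lim_{\epsilon\to0}\inf_{H\in R_\epsilon}\Delta(H),\qquad
\phi(R)=\lim_{\epsilon\to0}\inf_{H\in R_\epsilon}\phi(H).
\]
The limits exist because the infima lie in $[0,2]$ and are monotone in $\epsilon$.
\end{definition}

\section{Proof of the Quantitative Perron--Frobenius Theorem}\label{sec:proof}

We treat irreducible $R$ first, and the general case in Section~\ref{sec:ext}. The
first step is the standard change of variables to a Markov chain.

\begin{lemma}[Reduction to stochastic matrices]
Let $P_{ij}=R_{ij}v_j/(rv_i)$ and $\pi_i=u_iv_i$. Then $P$ is irreducible,
$P\one=\one$, $\pi^TP=\pi^T$, $\Delta(P)=\Delta(R)$ and $\phi(P)=\phi(R)$.
\end{lemma}

\begin{proof}
The two eigenvector equations restate $Rv=rv$ and $u^TR=ru^T$. The matrix $P$ has
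the same support as $R$, it is similar to $R/r$, and $\pi_iP_{ij}=u_iR_{ij}v_j/r$.
\end{proof}

From now on $1,\lambda_2,\dots,\lambda_n$ are the eigenvalues of $P$, and we write
$\Delta$ and $\phi$ for $\Delta(P)$ and $\phi(P)$. Put
\[
F_{ij}=\pi_iP_{ij},\qquad \pi(S)=\sum_{i\in S}\pi_i,\qquad
Q(S)=\sum_{i\in S,\,j\in\Sb}F_{ij},
\]
so that $\phi$ is the minimum of $Q(S)/\pi(S)$ over $0<\pi(S)\le\frac12$. Row $i$
and column $i$ of $F$ both sum to $\pi_i$. Consequently the flows out of and into
$S$ agree:
\begin{equation}\label{eq:flow}
Q(S)=\pi(S)-\sum_{i,j\in S}F_{ij}=Q(\Sb).
\end{equation}

\subsection{Cheeger inequality -- the upper bound on $\phi(R)$}

\begin{lemma}\label{lem:upper}
$\phi\le\sqrt{2\Delta}$.
\end{lemma}

\begin{proof}
Write $\|x\|^2=\sum_i\pi_i|x_i|^2$ and $E(x)=\sum_{i,j}F_{ij}|x_i-x_j|^2$. Take a
nonzero $f\in\mathbb C^n$ with $Pf=\lambda_2f$. Then $\pi^Tf=0$, since
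$\pi^Tf=\lambda_2\pi^Tf$, and
\[
E(f)=2\|f\|^2-2\re\sum_i\pi_i\overline{f_i}\,(Pf)_i=2\Delta\|f\|^2.
\]
Both sides are additive over $\re f$ and $\im f$. So one of these two is a nonzero
real vector $x$ with $\pi^Tx=0$ and $E(x)\le2\Delta\|x\|^2$. Let $y=x-c\one$, where
$c$ is a median of $x$ under $\pi$, so that $\{i:y_i>0\}$ and $\{i:y_i<0\}$ each have
mass at most $\frac12$. Since $E(y)=E(x)$ and $\|y\|^2=\|x\|^2+c^2$, we have $y\ne0$
and $E(y)\le2\Delta\|y\|^2$.

Put $g_i=y_i|y_i|$. Let $S_t=\{i:g_i>t\}$ for $t>0$, and $S_t=\{i:g_i<t\}$ for $t<0$.
Each $S_t$ has mass at most $\frac12$, so \eqref{eq:flow} gives
$2\phi\,\pi(S_t)\le Q(S_t)+Q(\overline{S_t})$. The values of $t$ for which $i\in S_t$
have measure $y_i^2$, and those for which $S_t$ separates $i$ from $j$ have measure
$|g_i-g_j|$. Integrating over $t$ and applying Cauchy--Schwarz,
\begin{align*}
2\phi\|y\|^2&\le\sum_{i,j}F_{ij}|g_i-g_j|
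\le\sum_{i,j}F_{ij}\,|y_i-y_j|\,\bigl(|y_i|+|y_j|\bigr)\\
&\le\sqrt{E(y)}\cdot\Bigl(\sum_{i,j}2F_{ij}(y_i^2+y_j^2)\Bigr)^{1/2}
\le\sqrt{2\Delta}\,\|y\|\cdot2\|y\|.\qedhere
\end{align*}
\end{proof}

\subsection{Inverting the Laplacian -- the lower bound on $\phi(R)$}

The plan is to solve $(I-P)z=\one_S-\pi(S)\one$ for a given cut $S$. If little flow
crosses the cut, the entries of $z$ must be far apart. But they cannot be further
apart than the trace of the inverse of $I-P$.

The space $\mathbb R^n$ is the direct sum of the $P$-invariant subspaces
$\mathbb R\one$ and $V=\{x:\pi^Tx=0\}$. On $V$, the map $I-P$ has the nonzero
eigenvalues $1-\lambda_2,\dots,1-\lambda_n$. Let $Z$ be the real matrix that acts as
the inverse of $I-P$ on $V$ and as zero on $\one$. Then
\begin{equation}\label{eq:Z}
Z\one=0,\qquad (I-P)Z=I-\one\pi^T,\qquad \Tr Z=\sum_{k=2}^n\frac1{1-\lambda_k}.
\end{equation}
(Both sides of the middle equation fix $V$ pointwise and send $\one$ to $0$.)

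\begin{lemma}[Maximum principle]\label{lem:osc}
For every $S\subseteq[n]$, any two entries of $z=Z\one_S$ differ by at most $\Tr Z$.
\end{lemma}

\begin{proof}
For $i\ne j$, the middle equation of \eqref{eq:Z} gives
$Z_{ij}=\sum_kP_{ik}Z_{kj}-\pi_j<\max_kZ_{kj}$. So the largest entry of column $j$ is
$Z_{jj}$. As the rows of $Z$ sum to zero, for all $a$ and $b$ we get
\[
z_a-z_b=\sum_{j\in S}Z_{aj}+\sum_{j\in\Sb}Z_{bj}\le\sum_jZ_{jj}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:lower}
For every $S\subseteq[n]$,
\[
\pi(S)\,\pi(\Sb)\le Q(S)\cdot\Tr Z\le Q(S)\cdot\frac{n-1}{\Delta}.
\]
In particular, $\phi\ge\Delta/(2(n-1))$.
\end{lemma}

\begin{proof}
By \eqref{eq:Z}, the vector $z=Z\one_S$ satisfies $\one_S-\pi(S)\one=z-Pz$. Multiply
coordinate $i$ by $\pi_i$ and sum over $i\in S$:
\begin{align*}
\pi(S)\,\pi(\Sb)
&=\sum_{j\in S}\pi_jz_j-\sum_{i\in S,\,j\in[n]}F_{ij}z_j\\
&=\sum_{i\in\Sb,\,j\in S}F_{ij}z_j-\sum_{i\in S,\,j\in\Sb}F_{ij}z_j
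&&\text{[since $\pi_j=\textstyle\sum_iF_{ij}$]}\\
&\le Q(S)\cdot\bigl(\max_jz_j-\min_jz_j\bigr)&&\text{[by \eqref{eq:flow}]}\\
&\le Q(S)\cdot\Tr Z&&\text{[by Lemma~\ref{lem:osc}].}
\end{align*}
Since $|1-\lambda_k|\ge1-\re\lambda_k\ge\Delta$ for all $k\ge2$, \eqref{eq:Z} gives
$\Tr Z\le(n-1)/\Delta$. For the last claim, take $S$ attaining $\phi$ and use
$\pi(\Sb)\ge\frac12$.
\end{proof}

\subsection{Extension to all nonnegative matrices}\label{sec:ext}

Let $R$ be any nonnegative matrix. By Lemmas~\ref{lem:upper} and~\ref{lem:lower},
every $H\in R_\epsilon$ satisfies $\Delta(H)/(2(n-1))\le\phi(H)\le\sqrt{2\Delta(H)}$.
The two bounds are continuous increasing functions of $\Delta(H)$, so the
inequalities pass through the infimum and the limit in Definition~\ref{def:red}.
Theorem~\ref{thm:main} follows.\qed

\section{Shuffle Matrices -- Constant Spectral Gap and Edge Expansion $O(1/n)$}\label{sec:constr}

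Move a uniformly random card of an $n$-card deck to the top, and follow the position
of one marked card. A card in the bottom half leaves that half only when it is picked,
so this chain has a cut of expansion $1/n$. Its eigenvalues are well known to be
multiples of $1/n$ (see \cite{Pha91}), and those near $1$ come from the positions near
the bottom. We remove them by reshuffling the bottom half after each move, which does
not affect the cut.

\begin{construction}[Shuffle matrices]
Let $m=\lceil n/2\rceil$ and $S=\{m+1,\dots,n\}$. Define $T$ by
\begin{align*}
T_{ii}&=\frac{i-1}{n}\quad(i\le m),&
T_{i,i+1}&=\frac{n-i}{n}\quad(i<m),\\
T_{mj}&=\frac1n\quad(j\in S),&
T_{ij}&=\frac{n-1}{n(n-m)}\quad(i,j\in S),
\end{align*}
with all other entries zero. Let $A_n=T+\frac1n\one e_1^T$, where $e_1$ is the first
standard basis vector.
\end{construction}

\begin{example}
For $n=6$ the nontrivial eigenvalues are $\frac13,\frac16,0,0,0$, and
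\[
A_6=\frac1{18}\begin{bmatrix}
3&15&0&0&0&0\\
3&3&12&0&0&0\\
3&0&6&3&3&3\\
3&0&0&5&5&5\\
3&0&0&5&5&5\\
3&0&0&5&5&5
\end{bmatrix}.
\]
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
Each row of $T$ sums to $1-\frac1n$. Its first column is zero and each other column
sums to $1$. Hence $A_n$ is doubly stochastic. It is irreducible, because every state
leads to $1$ and the path $1,2,\dots,m$ leads to every state of $S$.

The matrix $T$ is block upper triangular, with eigenvalues
$0,\frac1n,\dots,\frac{m-1}n$ from the first $m$ states, and $1-\frac1n,0,\dots,0$
from the constant block on $S$. Both $T$ and $A_n$ have $\one$ as an eigenvector, and
they induce the same map on $\mathbb R^n/\mathbb R\one$ (this is Brauer's rank-one
argument \cite{Bra52}). So the nontrivial eigenvalues of $A_n$ are the eigenvalues of
$T$ with $1-\frac1n$ removed, and $\Delta(A_n)=1-\frac{m-1}{n}>\frac12$.

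Finally, $|S|\le n/2$, and each row indexed by $S$ has weight exactly $\frac1n$
outside $S$. Thus $\phi(A_n)\le\frac1n\le2\Delta(A_n)/n$.
\end{proof}

\begin{remark}[The constant]\label{rem:const}
Consider the winning-streak chain (cf.\ \cite{LPW09}), which moves from $i$ to $1$
with probability $p$, and otherwise to $\min(i+1,n)$. The same rank-one argument shows
that all its nontrivial eigenvalues are $0$, so $\Delta=1$. The chain is at $n$ exactly
when its last $n-1$ steps had no reset, so $\pi_n=(1-p)^{n-1}$. With
$p=1-2^{-1/(n-1)}$ we have $\pi_n=\frac12$, and the cut $\{n\}$ gives
$\phi\le p\le(\ln2)\,\Delta/(n-1)$. The lower bound of Theorem~\ref{thm:main} is
therefore within a factor $2\ln2<1.39$ of optimal for every $n$.
\end{remark}

\section*{Summary of Results and Questions}

Every $n\times n$ nonnegative matrix satisfies
$\Delta/(2(n-1))\le\phi\le\sqrt{2\Delta}$, and for doubly stochastic matrices
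\[
\frac1{2(n-1)}\le\Gamma(n)\le\frac2n.
\]
We leave two questions. The first is whether the chain in Remark~\ref{rem:const}
minimizes $\phi/\Delta$ among all irreducible $n\times n$ nonnegative matrices, as it
does for $n=2$. The second is Mehta's conjecture that the Chet matrices are
nonnegative. Theorem~\ref{thm:tight} gives the bound that motivated the conjecture,
but does not decide it.

\end{document}
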